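\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sm}{\Sigma_{\max}}
\begin{document}
\title{Edge states enforce critical slowing down: sharp bounds for early-warning of tipping points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed, on heuristic and numerical grounds, that the observables which warn of a tipping point can be read off from the {\it edge state} on the basin boundary. We prove a quantitative form of this principle. Let $d$ be the vector from a stable equilibrium to the edge state, $K$ a bound on the second derivative of the drift, and $\varepsilon$ the noise intensity. Then the weak-noise variance of any linear observable $\ell\cdot x$ is at least $\varepsilon(\ell\cdot d)^2/(K|d|^3)$. The constant is sharp, and the bound holds in every dimension, for non-gradient systems, and at any distance from a bifurcation. We give versions for finite noise, moving parameters, periodic and chaotic attractors, noise acting on a subset of the variables, and ensembles whose tipped members are discarded. A converse with an explicit error term identifies the optimal observable, which can outperform the projection onto $d$ by an arbitrarily large factor. A further sharp inequality shows that the quasipotential barrier of a stable equilibrium cannot vanish unless the variance diverges.
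\end{abstract}
\maketitle

\section{Introduction}

A system that nears a tipping point (TP) often recovers more and more slowly from disturbances. This critical slowing down (CSD) raises the variance and autocorrelation of noise-driven fluctuations, which then serve as early-warning signals (EWS) \cite{KUE13}. In a system with many variables the signal may be missing from most of them \cite{BOE13}, so one needs to know in advance what to measure.

Lohmann {\it et al.} \cite{LOH24} proposed to use the edge state for this purpose. This is the unstable invariant set whose stable manifold bounds the basin of the base attractor. In three conceptual models and a global ocean model, they found the strongest CSD in observables that separate the edge state from the attractor. They describe the method as heuristic and leave several questions open. How is the distance to the edge state, as seen by an observable, related to the variability of that observable? How exactly should the observable be built? And does the reasoning survive for chaotic attractors and degenerate noise?

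The existing theory is spectral. Close to a local bifurcation, the covariance is dominated by the critical eigenvector of the Jacobian, provided that the noise excites it \cite{PAT21,MOR24,MAS26,DIT26}. Lohmann and Gottwald \cite{LG25} proposed an eigenfunction of the backward Fokker-Planck operator as the observable. Chekroun and Lucarini \cite{CL26} expanded the usual indicators in Ruelle-Pollicott resonances for general hypoelliptic diffusions, and attributed the success of edge-state observables to their overlap with the slow mode. These descriptions require the relevant modes to be known. To our knowledge, none of them bounds the size of the signal in terms of the position of the edge state. Such a relation is familiar from one-dimensional normal forms, and has been seen numerically in small models \cite{NES07}. Chaos and rapid forcing remain among the main obstacles to a theory of EWS \cite{LOH26}.

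Here we show that a nearby edge state {\it forces} CSD in every observable that distinguishes it from the attractor. For a fixed edge vector $d$ and a long time window, our main inequality (Theorem~\ref{th:finite}) reads
\begin{equation}
\label{eq:main}
\Var(\ell\cdot X)\;\ge\;\frac{\varepsilon\,(\ell\cdot d)^2}{K|d|\,\big(|d|^2+2r|d|+r_a^2+r_e^2\big)} .
\end{equation}
As in the ocean model study of \cite{LOH24}, $d$ is the difference between the mean states of edge state and attractor. The lengths $r_a$, $r_e$ and $r$ are the root-mean-square radii of the attractor, the edge state and the noisy ensemble. We assume no normal form, spectral gap, detailed balance or smallness of the noise, and both invariant sets may be chaotic.

The idea is that displacing a trajectory along $d$ almost gives another trajectory, so that the noise can produce this displacement cheaply. To turn this into a variance bound we use the fluctuation-response inequality of Dechant and Sasa \cite{DS20} (see \cite{DEC26} for its spectral form), a shift of sample paths as in \cite{WAN14}, and, for degenerate noise, a feedback control in the spirit of \cite{HM06}. These tools are known. The new step is to bound the cost of the displacement by means of the edge state.

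We begin with weak noise (Sec.~\ref{sec:weak}). There we prove the lower bound and its converse, derive the optimal observable, work out the Stommel model, and bound the quasipotential. Section~\ref{sec:finite} treats the nonlinear system at finite noise, including degenerate noise. The longer proofs are in the appendices.

\section{Results}

We consider the equation
\begin{equation}
\label{eq:sde}
\dd X_t=f(t,X_t)\,\dd t+\sqrt{\varepsilon}\,\sigma\,\dd W_t,\qquad X_t\in\mathbb{R}^n,
\end{equation}
with a constant matrix $\sigma$. The time dependence of $f$, often omitted from the notation, may represent a parameter ramp or a periodic or chaotic forcing. Except in Sec.~\ref{sec:degenerate}, $\sigma$ is invertible and we take $\sigma^{-1}X$ as the state, so that $\sigma=I$. We assume that $f$ and its Jacobian $\nabla f$ are continuous, and that
\begin{equation}
\label{eq:K}
\|\nabla f(t,x)-\nabla f(t,x')\|\le K|x-x'|
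\end{equation}
for some $K>0$. This holds for any quadratic nonlinearity, such as advection. It implies
\begin{equation}
\label{eq:taylor}
|f(x+v)-f(x)-\nabla f(x)v|\le \tfrac12K|v|^2 .
\end{equation}
Sharpness will be tested on the saddle-node normal form with $n-1$ passive variables,
\begin{equation}
\label{eq:nf}
f_1=-\lambda x_1+\tfrac12Kx_1^2,\qquad f_j=-\lambda' x_j\quad(j\ge2,\ \lambda'\ge\lambda>0).
\end{equation}
Its edge state lies at distance $D=2\lambda/K$ from the origin. The weak-noise variance of $x_1$ is $\varepsilon/(2\lambda)=\varepsilon/(KD)$. The quasipotential barrier is twice the potential difference, which gives $KD^3/6$.

\subsection{Weak noise}
\label{sec:weak}

Let $x_a(t)$ and $x_e(t)$, $t\in\mathbb{R}$, be distinct bounded solutions of $\dot x=f(t,x)$, the first on the base attractor and the second on the edge state. Put
\[
d=x_e-x_a,\qquad \hat d=d/|d|,\qquad D=\sup_t|d(t)|,\qquad J(t)=\nabla f(t,x_a(t)),
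\]
and let $\Phi(t,t')$ be the propagator of $\dot y=Jy$. If $X$ starts on $x_a$ at time $t_0$, then $(X-x_a)/\sqrt\varepsilon$ converges as $\varepsilon\to0$ to the solution of $\dd y=Jy\,\dd t+\dd W$ with $y_{t_0}=0$ \cite{FW}. As $t_0\to-\infty$, the variance of $\ell\cdot y_t$ increases to
\begin{equation}
\label{eq:s}
s_t(\ell)^2=\int_{-\infty}^t|\Phi(t,t')^\top\ell|^2\,\dd t' .
\end{equation}
A smooth nonlinear observable $O$ enters at this order through $\ell=\nabla O(x_a(t))$.

For a stable fixed point, or a uniformly attracting trajectory of a forced system, $s_t(\ell)^2=\ell^\top\Sigma(t)\ell$ with a finite covariance matrix, and we write $\Sm=\sup_t\|\Sigma(t)\|$. On an autonomous limit cycle or hyperbolic attractor, $s_t(\ell)$ is finite when $\ell$ is orthogonal to the flow and to the unstable directions. It then measures the fluctuations {\it away from} the attractor.

\subsubsection{Lower bound on the fluctuations}

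\begin{theorem}
\label{th:weak}
(a) For every $\ell$ and $t$,
\begin{equation}
\label{eq:weak}
s_t(\ell)^2\ge\frac{(\ell\cdot d(t))^2}{KD^3}.
\end{equation}
(b) If $f$ is autonomous, the edge trajectory may be run at a different speed, $\dot x_e=(1+c(t))f(x_e)$, with $c$ continuous and $|c|\le c_0$. If $|f(x_e)-f(x_a)|\le L|d|$, then Eq.~\ref{eq:weak} holds with $KD^3$ replaced by $D^2(KD+2Lc_0)$.

(c) If $x_a$ and $x_e$ are fixed points and $J$ is stable, the power spectrum of $\ell\cdot y$ satisfies, at every frequency $\nu$,
\begin{equation}
\label{eq:spec}
\mathcal S_\ell(\nu)\ge\frac{(\ell\cdot\hat d)^2}{\nu^2+|J\hat d|^2}\ge\frac{(\ell\cdot\hat d)^2}{\nu^2+(KD/2)^2}.
\end{equation}
Equations~\ref{eq:weak} and \ref{eq:spec} are equalities for Eq.~\ref{eq:nf} with $\ell=\hat d$.
\end{theorem}

\begin{proof}
We prove (a) and (b) together, with $c=c_0=0$ in (a). We may assume $s_t(\ell)<\infty$. Then $p(t')=\Phi(t,t')^\top\ell$ is square integrable on $(-\infty,t]$ and solves $\dot p=-J^\top p$. The function $g=p\cdot d$ has derivative $\dot g=p\cdot(\dot d-Jd)$, where
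\[
\dot d-Jd=[f(x_e)-f(x_a)-Jd]+c\,[f(x_e)-f(x_a)]+c\,f(x_a).
\]
In the autonomous case $f(x_a(t'))$ is a bounded solution of $\dot y=Jy$. Hence $p\cdot f(x_a)$ is constant and square integrable, so it vanishes. By Eq.~\ref{eq:taylor},
\[
|g|\le D|p|,\qquad |\dot g|\le(\tfrac12KD^2+Lc_0D)\,|p| .
\]
Since $g$ is square integrable, it tends to zero along some sequence $t'\to-\infty$. Therefore
\[
(\ell\cdot d(t))^2=g(t)^2\le2\int_{-\infty}^t|g\dot g|\,\dd t'\le D^2(KD+2Lc_0)\,s_t(\ell)^2 .
\]
For (c), the spectrum is $\mathcal S_\ell(\nu)=|(i\nu-J^\top)^{-1}\ell|^2$, normalized so that $s(\ell)^2=\int\mathcal S_\ell\,\dd\nu/2\pi$. The Cauchy-Schwarz inequality gives
\[
(\ell\cdot\hat d)^2\le\mathcal S_\ell(\nu)\,|(i\nu-J)\hat d|^2=\mathcal S_\ell(\nu)\,(\nu^2+|J\hat d|^2).
\]
Finally $|Jd|\le KD^2/2$ by Eq.~\ref{eq:taylor}, because $f$ vanishes at both fixed points.
\end{proof}

Thus the spectrum of every observable lies above a red-noise spectrum whose corner frequency is set by the distance to the edge state. At a generic saddle-node, both $D$ and the slowest relaxation rate scale as the square root of the parameter distance \cite{KUE13}, so Eq.~\ref{eq:weak} has the correct rate of divergence.

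The autocorrelation is controlled as well. At a fixed point $J\Sigma+\Sigma J^\top=-I$, so the autocorrelation of $\ell\cdot y$ initially decays at the rate $|\ell|^2/(2s(\ell)^2)$. By Eq.~\ref{eq:weak}, this is at most $KD|\ell|^2/(2(\ell\cdot\hat d)^2)$.

\subsubsection{Alignment with the edge vector}

A converse needs the hypothesis that only one direction is critical. Define
\[
M(t)=\int_0^1\nabla f(t,x_a+\theta d)\,\dd\theta ,
\]
so that $\dot d=Md$ exactly. Let $\Psi(t,t')$ be the propagator of $M$, and $\Pi(t)$ the orthogonal projection onto the complement of $d(t)$. We assume that, for some $C,\alpha>0$,
\begin{equation}
\label{eq:trans}
\|\Pi(t)\Psi(t,t')\|\le Ce^{-\alpha(t-t')},\qquad t\ge t'.
\end{equation}
For fixed points, this holds if zero is a simple eigenvalue of $M$ and the other eigenvalues have real part below $-\alpha$. It holds with uniform constants when $x_a$ and $x_e$ merge at a point whose Jacobian has a simple zero eigenvalue and is otherwise stable.

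\begin{theorem}
\label{th:converse}
Assume Eq.~\ref{eq:trans} and $\Sm<\infty$. Let $\xi=KD/(2\alpha)$ satisfy $C\xi<1$, and put $s_*=\sup_ts_t(\hat d(t))$. Then $s_*^2\ge1/(KD)$, and for all $\ell$ and $t$,
\begin{equation}
\label{eq:converse}
\Big|\,s_t(\ell)-|\ell\cdot\hat d|\,s_t(\hat d)\Big|\le\zeta\,s_*\,|\Pi\ell|,\qquad \zeta=\frac{C(\sqrt\xi+\xi)}{1-C\xi}.
\end{equation}
\end{theorem}

\begin{proof}
The bound on $s_*$ is Eq.~\ref{eq:weak} with $\ell=\hat d(t)$, along times at which $|d(t)|\to D$. For the rest, write $\dd y=My\,\dd t+(J-M)y\,\dd t+\dd W$. Variation of constants gives
\[
(\Pi(t)\ell)\cdot y_t=\int_{t_0}^t(\Pi(t)\ell)\cdot\Pi(t)\Psi(t,t')\big[\dd W_{t'}+(J-M)y_{t'}\,\dd t'\big].
\]
Here $\|J-M\|\le KD/2$ by Eq.~\ref{eq:K}, and the covariance of $y_{t'}$ has norm at most $\Sm$. Apply the It\^o isometry to the first term and Minkowski's inequality to the second, and let $t_0\to-\infty$. This yields
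\[
s_t(\Pi\ell)\le Z\,|\Pi\ell|,\qquad Z=C/\sqrt{2\alpha}+C\xi\sqrt{\Sm}.
\]
Since $s_t$ is a norm, the left side of Eq.~\ref{eq:converse} is at most $Z|\Pi\ell|$. Taking the supremum over $t$ and unit vectors $\ell$ shows $\sqrt{\Sm}\le s_*+Z$. Hence $(1-C\xi)Z\le C/\sqrt{2\alpha}+C\xi s_*$. As $1\le s_*\sqrt{KD}$, we obtain $Z\le\zeta s_*$.
\end{proof}

For fixed points, the standard deviation of each normalized observable is therefore its value on $\hat d$ times the common factor $s_*$, up to an error of order $s_*\sqrt D$. This proves the alignment seen in \cite{LOH24}, with an explicit rate. The bifurcation need not be nondegenerate.

\subsubsection{The optimal observable}

Let $x_a$ and $x_e$ be fixed points. Suppose that only the channels $HX$ are measured, where $H$ is a $k\times n$ matrix. Let $\varepsilon\Sigma_0$ be their covariance during a baseline period, with $\Sigma_0$ positive definite. The observable $w\cdot HX$ has gained variance by the factor
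\[
A(w)=\frac{s(H^\top w)^2}{w^\top\Sigma_0w},
\]
which is the figure of merit used in \cite{LOH24}. Let $b=H\hat d\neq0$ be the measured signature of the edge state, and $m^2=b^\top\Sigma_0^{-1}b$.

\begin{corollary}
\label{cor:opt}
The weights $w_*=\Sigma_0^{-1}b$ always achieve $A(w_*)\ge m^2/(KD)$. Under the hypotheses of Theorem~\ref{th:converse}, every $w\neq0$ satisfies
\begin{equation}
\label{eq:opt}
\left|\frac{\sqrt{A(w)}}{m\,s_*}-\frac{|w\cdot b|}{m\sqrt{w^\top\Sigma_0w}}\right|\le\zeta',\qquad \zeta'=\frac{\zeta\,\|\Sigma_0^{-1/2}H\|}{m}.
\end{equation}
If $\zeta'<1$, then $A(w_*)\ge\big(\frac{1-\zeta'}{1+\zeta'}\big)^2\sup_wA(w)$.
\end{corollary}

\begin{proof}
Insert $\ell=H^\top w$ in Eqs.~\ref{eq:weak} and \ref{eq:converse}, and use $|H^\top w|\le\|\Sigma_0^{-1/2}H\|\sqrt{w^\top\Sigma_0w}$. By the Cauchy-Schwarz inequality the second fraction in Eq.~\ref{eq:opt} is at most 1, with equality at $w_*$.
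\end{proof}

The weights $w_*$ are Hasselmann's optimal fingerprint \cite{HAS93}, with the edge vector as the signal pattern. The scalar projection used in \cite{LOH24} is $w=b$. As $\zeta'\to0$, Eq.~\ref{eq:opt} gives
\[
\frac{A(b)}{A(w_*)}\to\frac{|b|^4}{(b^\top\Sigma_0b)(b^\top\Sigma_0^{-1}b)} .
\]
This equals 1 only if $b$ is an eigenvector of $\Sigma_0$. For $\Sigma_0=\mathrm{diag}(1,\kappa)$ and $b\propto(1,1)^\top$ it equals $4\kappa/(1+\kappa)^2$, which can be arbitrarily small. Baseline standard deviations that differ by a factor of ten already cost a factor of about 25.

It was also suggested in \cite{LOH24} to favor observables in which the edge state lies beyond the alternative attractor. The corollary shows that the relevant yardstick is the baseline variability. The position of the alternative attractor does not enter.

\subsubsection{Stommel model}

Consider the Stommel model as used in \cite{LOH24}, with state $x=(T,S)^\top$, equal noise in both variables, and overturning strength $q(x)=T-S$. For $q>0$ the drift is
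\[
f(x)=(\eta_1-T,\ \eta_2-\eta_3S)^\top-q(x)\,x .
\]
The `ON' state and the saddle have strengths $q_a>q_e>0$. Expanding $f(x_a+d)=0$ gives
\begin{equation}
Jd=q(d)\,d=-(q_a-q_e)\,d .
\end{equation}
The edge vector is thus an exact eigenvector of $J$ throughout the bistable range. Integrating the first bound in Eq.~\ref{eq:spec} yields
\[
s(\ell)^2\ge\frac{(\ell\cdot\hat d)^2}{2(q_a-q_e)} .
\]
If instead $\ell\cdot d=0$, then $\ell$ is a left eigenvector of $J$. Since $\operatorname{tr}J=-(1+\eta_3+3q_a)$, we have exactly
\[
s(\ell)^2=\frac{|\ell|^2}{2(1+\eta_3+2q_a+q_e)},
\]
which stays bounded up to the TP.

The fixed points satisfy $T=\eta_1/(1+q)$ and $S=\eta_2/(\eta_3+q)$. At the bifurcation, $\hat d$ is therefore parallel to $(\eta_1/(1+q)^2,\ \eta_2/(\eta_3+q)^2)^\top$. For $\eta_2=1$ and $\eta_3=0.3$ the bifurcation is at $q\approx0.344$, $\eta_1\approx2.55$, so $\hat d\propto(1.41,2.41)^\top$. The factor $(\ell\cdot\hat d)^2/|\ell|^2$ is then about $0.94$ for $T+S$, $0.064$ for $T-S$, and $0.004$ for $2T-S$. This accounts for the strong, weak and nearly absent signals reported for these three observables in \cite{LOH24}.

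\subsubsection{Flattening of the quasipotential}

The argument of \cite{LOH24} for general attractors rests on two unproved steps: an approaching edge state lowers the barrier, and a lower barrier increases the fluctuations. Both can be made into inequalities.

Let $V(t,x)$ be the infimum of the Freidlin-Wentzell action $\frac12\int_{t_0}^t|\dot\varphi-f(\varphi)|^2\dd t'$ over all $t_0<t$ and all paths from $x_a(t_0)$ to $x$. For a fixed point this is the usual quasipotential. For any other attractor it bounds the quasipotential from above. Let $\Delta V$ be the infimum of $V$ over the points $(t,x)$ whose deterministic future does not converge to $x_a(\cdot)$.

\begin{theorem}
\label{th:barrier}
(a) For all $t$ and $0\le\theta\le1$,
\[
V\big(t,x_a(t)+\theta d(t)\big)\le KD^3\left(\theta^2/2-\theta^3/3\right).
\]
(b) If $\Sm<\infty$ and $d(t)\not\to0$ as $t\to\infty$, then
\begin{equation}
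\label{eq:barrier}
\frac{1}{6K^2\Sm^3}\le\Delta V\le\frac{KD^3}{6}.
\end{equation}
The left inequality does not require an edge state. All bounds are attained by Eq.~\ref{eq:nf}.
\end{theorem}

\begin{proof}
(a) Take $\varphi=x_a+\vartheta d$, with $\vartheta(t')$ increasing from $0$ to $\theta$. Then
\[
\dot\varphi-f(\varphi)=\dot\vartheta d+(1-\vartheta)f(x_a)+\vartheta f(x_e)-f(\varphi).
\]
By Eq.~\ref{eq:taylor}, applied at $\varphi$, the norm of this vector is at most $D\dot\vartheta+\frac12KD^2\vartheta(1-\vartheta)$. Choose $\dot\vartheta=\frac12KD\vartheta(1-\vartheta)$. The action is then at most $KD^3\int_0^\theta\vartheta(1-\vartheta)\,\dd\vartheta$. This choice needs infinite time near $\vartheta=0$ and $\vartheta=1$. Replacing the portions within $\delta$ of these values by linear pieces of unit duration costs $O(\delta^2)$, and we let $\delta\to0$.

(b) The right inequality is (a) with $\theta=1$. For the left one, let $\varphi$ be any path of finite action, and set $y=\varphi-x_a$ and $u=\dot\varphi-f(\varphi)$. Then $\dot y=Jy+N+u$ with $|N|\le K|y|^2/2$. Put $P=\Sigma(t)^{-1}$, $U=y^\top Py$ and $\rho=\sqrt{\Sm U}$. From $\dot\Sigma=J\Sigma+\Sigma J^\top+I$ we get
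\[
\dot U=-|Py|^2+2Py\cdot(N+u).
\]
Since $\|\Sigma\|\le\Sm$, we have $|y|\le\rho\le\Sm|Py|$, and so $2|N|\le K\Sm\rho\,|Py|$. With $\beta=1-K\Sm\rho$ it follows that
\begin{equation}
\label{eq:U}
\dot U\le-\beta|Py|^2+2|Py||u| .
\end{equation}
If $u=0$ and $\beta>0$, then $\dot U\le-\beta U/\Sm$, so $\beta$ does not decrease and $y\to0$. Every escaping path must therefore reach $\rho_*=1/(K\Sm)$. Before it first does so, Eq.~\ref{eq:U} gives $\dot U\le|u|^2/\beta$, that is,
\[
\frac12|u|^2\ge\frac12\beta\dot U=\frac{\dd}{\dd t}\left(\frac{\rho^2}{2\Sm}-\frac{K\rho^3}{3}\right).
\]
Integration from $\rho=0$ to $\rho_*$ gives the claim.
\end{proof}

The lower bound covers every escape route, including those that miss the edge state. It says that $\Sm\ge(6K^2\Delta V)^{-1/3}$. Escape risk and local fluctuations are governed by different spectral objects \cite{CL26}, but they are not independent: at bounded $K$, a vanishing barrier forces the peak variance of some observable to diverge.

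\subsection{Finite noise and arbitrary attractors}
\label{sec:finite}

\subsubsection{The main inequality}

We return to Eq.~\ref{eq:sde} with any $\varepsilon>0$, on a time window $[0,\tau]$. The initial state may be random and is independent of $W$. We assume that the solution exists with bounded second moments, and write $\|\cdot\|_2$ for the root-mean-square norm. The edge vector $d=x_e-x_a\ne0$ may be defined in either of two ways.

\begin{enumerate}
\item[(I)] {\it Mean states.} The drift is autonomous. The points $x_a$ and $x_e$ are the means of two compactly supported invariant probability measures of $\dot x=f(x)$, one on the attractor and one on the edge state. Their root-mean-square radii about these means are $r_a$ and $r_e$.
\item[(II)] {\it Trajectories.} The drift may depend on time, and $x_a(t)$ and $x_e(t)$ are two deterministic solutions on $[0,\tau]$. In this case we set $r_a=r_e=0$.
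\end{enumerate}

Let $D=\max_{[0,\tau]}|d|$ and $r=\sup_{[0,\tau]}\|X_t-x_a\|_2$, and define
\begin{equation}
\label{eq:omega}
\omega=\frac K2\left(D+2r+\frac{r_a^2+r_e^2}{D}\right),\qquad v_\tau=\frac{1-e^{-2\omega\tau}}{2\omega}.
\end{equation}

\begin{lemma}
\label{lem:defect}
In both cases,
\begin{equation}
\label{eq:defect}
\|\dot d-\nabla f(t,X_t)\,d\|_2\le\omega D,\qquad 0\le t\le\tau .
\end{equation}
\end{lemma}

\begin{proof}
In case (II), $\dot d=f(x_e)-f(x_a)$. In case (I), $\dot d=0$, and $f$ has mean zero under each invariant measure because the mean of $x$ is constant in time. Averaging Eq.~\ref{eq:taylor} about the mean state then gives $|f(x_a)|\le Kr_a^2/2$ and $|f(x_e)|\le Kr_e^2/2$. In both cases Eq.~\ref{eq:taylor} now yields $|\dot d-\nabla f(x_a)d|\le K(D^2+r_a^2+r_e^2)/2$. Replacing $x_a$ by $X_t$ in the Jacobian adds at most $KrD$.
\end{proof}

\begin{theorem}
\label{th:finite}
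Let $\omega>0$ satisfy Eq.~\ref{eq:defect}, as the value in Eq.~\ref{eq:omega} does.

(a) Every $C^1$ observable $O$ with bounded gradient obeys
\begin{equation}
\label{eq:finite}
\Var O(X_\tau)\ge\varepsilon\,v_\tau\,\frac{\big(\E[\nabla O(X_\tau)]\cdot d(\tau)\big)^2}{D^2}.
\end{equation}
(b) If $d$ is constant and $\omega\tau\ge1$, the low-frequency power obeys
\[
\frac1\tau\Var\int_0^\tau\ell\cdot X_t\,\dd t\ge\frac{\varepsilon\,(\ell\cdot\hat d)^2}{\omega^2}\left(1-\frac1{\omega\tau}\right)^2 .
\]
(c) If $B$ is any event of probability at least $1-\delta$, where $0<\delta<1/9$, then
\[
\Var(\ell\cdot X_\tau\mid B)\ge(1-3\sqrt\delta)\;\varepsilon\,v_\tau\,\frac{(\ell\cdot d(\tau))^2}{D^2}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:finite}. In words, the system fluctuates at least as much as an Ornstein-Uhlenbeck process along $d$ with relaxation rate $\omega$. Equation~\ref{eq:main} is part (a) in case (I) as $\omega\tau\to\infty$. Case (II) allows a parameter ramp of any speed. Part (c) covers the practice of discarding the realizations that have tipped, although $r$ still refers to the whole ensemble.

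The constant in Eq.~\ref{eq:finite} is optimal for every $\tau$. To see this, take Eq.~\ref{eq:nf} with $f_1$ continued affinely outside $[-D,2D]$, and let $X_0=0$ and $O=x_1$. As $\varepsilon\to0$ we have $r\to0$ and $\omega\to\lambda$, and the ratio of the two sides tends to 1.

The theorem also describes the regime in which linearization fails. For fixed points, the choice $O=\hat d\cdot x$ has $\Var O\le r^2$, so that
\[
Kr^2(D+2r)\ge\varepsilon\,(1-e^{-2\omega\tau}).
\]
For $\omega\tau\gg1$, the lower bound on $r^2$ grows as $\varepsilon/(KD)$ while $r\ll D$. It levels off at $(\varepsilon/2K)^{2/3}$ as $D\to0$.

\subsubsection{Degenerate noise}
\label{sec:degenerate}

Now let $\sigma$ be any constant matrix, for example one that forces only the surface of an ocean. Some condition is necessary, since the noise might not reach the critical mode at all. We assume that nudging through the forced variables makes the system contracting. That is, in suitable linear coordinates there are a matrix $F\ne0$ and a rate $\gamma>0$ such that
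\begin{equation}
\label{eq:nudge}
v\cdot\big(\nabla f(t,x)-\sigma F\big)v\le-\gamma|v|^2\qquad\text{for all }t,x,v .
\end{equation}
All lengths, and $K$, are measured in these coordinates. Lemma~\ref{lem:defect} is unaffected.

\begin{theorem}
\label{th:degenerate}
Under Eqs.~\ref{eq:defect} and \ref{eq:nudge}, every $C^1$ observable with $|\nabla O|\le1$ obeys
\[
\sqrt{\Var O(X_\tau)}\ge\frac{\gamma\sqrt{\varepsilon v_\tau}}{\|F\|}\left(\frac{\big|\E[\nabla O(X_\tau)]\cdot d(\tau)\big|}{D}-\frac{1}{\gamma v_\tau}\right).
\]
\end{theorem}

The proof is in Appendix~\ref{app:degenerate}. When $v_\tau$ is large the last term is small, and degeneracy only costs the fixed factor $\gamma/\|F\|$.

The hypothesis is the natural one near a saddle-node with Jacobian $J_0$ and left null vector $p_0$. By the Hautus test, $J_0-\sigma F$ can be made stable exactly when $\sigma^\top p_0\ne0$, and Lyapunov's theorem then gives Eq.~\ref{eq:nudge} in a neighborhood \cite{SON98}. It holds globally after the nonlinear part of $f$ is cut off outside a sufficiently small neighborhood. The condition $\sigma^\top p_0\ne0$ is the same one that the linearized theory requires \cite{PAT21,MOR24}.

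\section{Discussion}

The results answer the three questions from the introduction. Theorems~\ref{th:weak} and \ref{th:finite} convert the separation of edge state and attractor in an observable into a guaranteed variance. Theorem~\ref{th:converse} and Corollary~\ref{cor:opt} show which observable is best. Theorems~\ref{th:weak}, \ref{th:finite} and \ref{th:degenerate} extend the lower bound to general attractors and degenerate noise. Unlike the spectral descriptions \cite{PAT21,MOR24,MAS26,DIT26,LG25,CL26}, the lower bounds need no eigenvector or eigenfunction. They need no instanton either, so a curved transition path does not invalidate the straight edge vector. If there are several edge states, each supplies a valid bound.

In a large model the global constant $K$ may be pessimistic. One can then take $\omega$ directly from Eq.~\ref{eq:defect}, which only involves products of the Jacobian with one vector along noisy runs. We have not evaluated this for an ocean model.

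For chaotic systems, the meaning of a ``nearby'' edge state matters. Theorem~\ref{th:weak} is informative when an edge trajectory stays close to an attractor trajectory. Case (I) of Theorem~\ref{th:finite} needs no such pairing, but it bounds the total variance. It is therefore most useful when the noise-driven variability exceeds the deterministic one, as reported for the overturning strength in \cite{LOH24}. In a boundary crisis the two sets may touch while their trajectories and mean states stay apart. Our bounds then predict no divergence, which is consistent with crises that show no slowing of correlations \cite{TAN18}.

There are three further limitations. The converse and the optimality statement are proved only for weak noise, and do not cover autonomous chaos. The implication also runs in one direction: a large variance need not mean that an edge state is near, since non-normal amplification can produce it too \cite{CL26}. Finally, the theorems concern ensemble statistics, and say nothing about the significance of a trend in one short record.

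\section{Conclusion}

We have shown that the link between edge states and EWS is an inequality with a sharp constant. At bounded nonlinearity, an edge state cannot approach a stable equilibrium without producing large, slow fluctuations in each observable that tells the two apart, provided the noise reaches that direction. Versions of this bound hold at finite noise and for general attractors. For weak noise and a single critical direction, the best observable near the TP is obtained by applying the inverse baseline covariance to the measured edge vector.

\appendix

\section{Fluctuation-response inequality}

We need the inequality of \cite{DS20} for adapted perturbations, and include a proof in that form.

\begin{lemma}
\label{lem:fri}
For small $\theta>0$, let $u^\theta$ be a continuous adapted process, and let $Y^\theta$ solve
\[
\dd Y^\theta=[f(t,Y^\theta)+\theta\sigma u^\theta]\,\dd t+\sqrt\varepsilon\,\sigma\,\dd W,\qquad Y_0^\theta=X_0,
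\]
on $[0,\tau]$. Let $G$ be a bounded continuous functional of the path. Suppose that, for some $R,\mathcal I>0$,
\[
\liminf_{\theta\to0}\frac{\E[G(Y^\theta)-G(X)]}{\theta}\ge R,\qquad\limsup_{\theta\to0}\int_0^\tau\|u_t^\theta\|_2^2\,\dd t\le\mathcal I .
\]
Then $\Var G(X)\ge\varepsilon R^2/\mathcal I$.
\end{lemma}

\begin{proof}
The noise is additive and $f$ is locally Lipschitz. Hence $X=\Gamma(X_0,W)$ for a measurable solution map $\Gamma$, and by uniqueness $Y^\theta=\Gamma(X_0,W+\theta\varepsilon^{-1/2}\int_0^\cdot u^\theta)$. The Bou\'e-Dupuis formula \cite{BD98} states that, for bounded measurable $\Xi$,
\[
\log\E\, e^{\Xi(W)}=\sup_v\E\left[\Xi\Big(W+\int_0^\cdot v\Big)-\frac12\int_0^\tau|v|^2\dd t\right],
\]
where $v$ ranges over square integrable, progressively measurable processes. Take $\Xi=k\theta\,G\circ\Gamma$ with $k>0$, and set $\Xi=0$ on driving paths for which the solution blows up. Applying the formula given $X_0$, and then Jensen's inequality, we find
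\[
\log\E\, e^{k\theta G(X)}\ge k\theta\,\E G(Y^\theta)-\frac{\theta^2}{2\varepsilon}\int_0^\tau\|u_t^\theta\|_2^2\,\dd t .
\]
The left side is $k\theta\,\E G(X)+\frac12k^2\theta^2\Var G(X)+O(\theta^3)$. Letting $\theta\to0$ gives $\frac12k^2\Var G(X)\ge kR-\mathcal I/(2\varepsilon)$. Now choose $k=\mathcal I/(\varepsilon R)$.
\end{proof}

Below it suffices to treat bounded functionals. Indeed, $G$ may be replaced by $j\tanh((G-\E G(X))/j)$, which increases neither its variance nor its Lipschitz constant. The expected directional derivatives converge as $j\to\infty$ by dominated convergence. We may also change the sign of $G$ to make the response nonnegative. A zero response leaves nothing to prove.

\section{Proof of Theorem~\ref{th:finite}}
\label{app:finite}

Let $\chi:[0,\tau]\to[0,1]$ be smooth and increasing, with $\chi(0)=0$, and put $h=\chi d$. The shifted path $Y^\theta=X+\theta h$ solves the equation of Lemma~\ref{lem:fri} with
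\begin{equation}
\label{eq:u}
u^\theta=\dot h-\frac{f(X+\theta h)-f(X)}{\theta}.
\end{equation}
By Eq.~\ref{eq:taylor}, $u^\theta$ differs from $\dot\chi d+\chi(\dot d-\nabla f(X)d)$ by at most $\theta KD^2/2$. So Eq.~\ref{eq:defect} gives
\begin{equation}
\label{eq:ubound}
\|u_t^\theta\|_2\le D\,g(t)+\theta KD^2/2,\qquad g=\dot\chi+\omega\chi .
\end{equation}

(a) Take $\chi=\sinh(\omega t)/\sinh(\omega\tau)$. Then $g=\omega e^{\omega t}/\sinh(\omega\tau)$ is increasing, and
\begin{equation}
\label{eq:g}
\int_0^\tau g^2\,\dd t=g(\tau)=1/v_\tau .
\end{equation}
Apply Lemma~\ref{lem:fri} to $G(X)=O(X_\tau)$, with $R=|\E[\nabla O(X_\tau)]\cdot d(\tau)|$ and $\mathcal I=D^2/v_\tau$.

(b) Take $\chi=1-e^{-\omega t}$, so that $g=\omega$ and $\mathcal I=D^2\omega^2\tau$. For $G(X)=\int_0^\tau\ell\cdot X_t\,\dd t$, the response is $|\ell\cdot d|\int_0^\tau\chi\,\dd t\ge|\ell\cdot d|(\tau-1/\omega)$. Lemma~\ref{lem:fri} gives the claim.

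(c) Write $\Lambda=\varepsilon v_\tau(\ell\cdot d(\tau))^2/D^2$, which we may assume positive. Put
\[
Q=\ell\cdot X_\tau-\E[\ell\cdot X_\tau\mid B],\qquad v_B=\E[Q^2\mathbf 1_B]\le\Var(\ell\cdot X_\tau\mid B).
\]
Fix $a>0$. Apply (a) to $\psi(Q)$, where $\psi$ is $C^1$ and nondecreasing, equals the identity on $[-a,a]$, and satisfies $|\psi(x)|\le\min(|x|,a')$ for some $a'>a$. Letting $a'\to a$ gives
\[
\Lambda\;\mathbb P(|Q|\le a)^2\le v_B+\delta a^2 .
\]
Chebyshev's inequality gives $\mathbb P(|Q|\le a)\ge1-\delta-v_B/a^2$. If $v_B$ were zero, these two bounds would contradict each other as $a\to0$. We may thus take $a^2=v_B/\sqrt\delta$, and obtain
\[
v_B\ge\frac{(1-\sqrt\delta-\delta)^2}{1+\sqrt\delta}\,\Lambda\ge(1-3\sqrt\delta)\,\Lambda .
\]
The last step uses $(1-x-x^2)^2-(1-3x)(1+x)=2x^2+2x^3+x^4\ge0$. \qed

\section{Proof of Theorem~\ref{th:degenerate}}
\label{app:degenerate}

Keep $h$, $g$ and $u^\theta$ from part (a) above. The force $u^\theta$ need not lie in the range of $\sigma$, so we only nudge the system towards $X+\theta h$. Let $z$ solve, path by path,
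\[
\dot z=\frac{f(X+\theta h+\theta z)-f(X+\theta h)}{\theta}-\sigma Fz-u^\theta,\qquad z_0=0 .
\]
By Eq.~\ref{eq:u}, $Y^\theta=X+\theta(h+z)$ solves the equation of Lemma~\ref{lem:fri} with the control $-Fz$ in place of $u^\theta$. Equation~\ref{eq:nudge} gives $z\cdot\dot z\le-\gamma|z|^2+|z||u^\theta|$. Hence $z$ exists on $[0,\tau]$, and
\[
|z_t|\le\int_0^te^{-\gamma(t-t')}|u_{t'}^\theta|\,\dd t' .
\]
As $g$ is increasing, Eq.~\ref{eq:ubound} yields $\|z_t\|_2\le Dg(t)/\gamma+O(\theta)$, uniformly in $t$. Moreover,
\[
O(Y_\tau^\theta)\ge O\big(X_\tau+\theta d(\tau)\big)-\theta|z_\tau| .
\]
By Eq.~\ref{eq:g}, the hypotheses of Lemma~\ref{lem:fri} hold with
\[
R=\big|\E[\nabla O(X_\tau)]\cdot d(\tau)\big|-\frac{D}{\gamma v_\tau},\qquad\mathcal I=\frac{\|F\|^2D^2}{\gamma^2v_\tau},
\]
provided $R>0$. This proves the theorem, which is trivial if $R\le0$. \qed

\end{document}
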